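\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\stmt}[2]{\par\medskip\noindent\textbf{#1} {\itshape #2}\par\medskip}
\newcommand{\pf}[1]{\par\noindent\textbf{#1} }

\begin{document}

\title{A short construction of sign-changing solutions for an overdetermined
elliptic problem on unbounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Dai and Zhang that
\[
-\Delta u=\lambda u\ \text{ in }\Omega,\qquad
u=0,\ \ \partial_\nu u=\text{const}\ \text{ on }\partial\Omega
\]
has sign-changing solutions on two smooth families of periodic domains in
$\R^{N+1}$ that bifurcate from $B_1\times\R$. One substitution and one Green
identity verify the hypotheses of the Crandall--Rabinowitz theorem, for both
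families and all $N\ge1$ at once. No Dirichlet-to-Neumann operator and no Bessel
function enters this argument. A separate section treats the possibility that the
second period is a multiple of the first, where the original statement needs a
correction: the second family still exists, but its initial direction cannot be
prescribed freely.
\end{abstract}

\emph{AMS Subject Classification (2020):} 35B05; 35B32; 35N05; 47J15

\tableofcontents

\section{Introduction}

Serrin's theorem \cite{Serrin} is the model for many results in which two
boundary conditions for one elliptic equation force the domain to be a ball. For
eigenfunctions of arbitrary sign, the corresponding question goes back to
\cite{Berenstein}.

\stmt{Berenstein conjecture.}{Balls are the only bounded $C^{2,\alpha}$ domains
$\Omega\subset\R^{N+1}$ on which the problem
\begin{equation}\label{P}
\left\{
\begin{array}{ll}
\Delta u+\lambda u=0&\text{in }\Omega,\\
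u=0&\text{on }\partial\Omega,\\
\partial_\nu u=\text{\rm const}&\text{on }\partial\Omega
\end{array}\right.
\end{equation}
has a nonzero solution. Here $\nu$ denotes the exterior unit normal.}

A computer-assisted planar counterexample was recently given by Colbrook, Sadeghi
and Stepaniants \cite{CSS}. Unbounded examples are older. Sicbaldi
\cite{Sicbaldi} and Schlenk and Sicbaldi \cite{SS} found positive solutions of
(\ref{P}) on periodic perturbations of $B_1\times\R$, where $B_1$ is the unit
ball of $\R^N$. Dai and Zhang \cite{DZ} then obtained two families with
sign-changing solutions. Our purpose is to prove their result in a simpler way.

Fix $\alpha\in(0,1)$ and put $\T=\R/2\pi\mathbb Z$. Let
$\lambda_1<\lambda_2<\cdots$ be the radial Dirichlet eigenvalues of $-\Delta$ in
$B_1$, as in \cite{DZ}. Let $\mu_1<\mu_2<\cdots$ be the radial eigenvalues for
the Robin condition $\partial_r\psi+(N-1)\psi=0$. The two periods of \cite{DZ}
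are
\[
T_*=\frac{2\pi}{\sqrt{\lambda_2-\mu_1}},\qquad
T^*=\frac{2\pi}{\sqrt{\lambda_2-\mu_2}}.
\]
We write $C^{2,\alpha}_{\rm even,0}(\T)$ for the even $C^{2,\alpha}$ functions on
$\T$ with zero mean.

\stmt{Theorem 1.1.}{If $N\ge2$, then
$2\pi/\sqrt{\lambda_2}<T_*<2\pi/\sqrt{\lambda_2-\lambda_1}$, and if $N=1$, then
$T_*=4/3$. For every $N\ge1$ there is a smooth map
\[
(-\varepsilon,\varepsilon)\to C^{2,\alpha}_{\rm even,0}(\T)\times\R,\qquad
s\mapsto(w_s,T_s),
\]
with $w_0=0$ and $T_0=T_*$, such that on
\begin{equation}\label{Om}
\Omega_s=\Big\{(x,t)\in\R^N\times\R:\ |x|<1+s\cos\theta+sw_s(\theta),\ \
\theta=\frac{2\pi t}{T_s}\Big\}
\end{equation}
problem (\ref{P}) has a sign-changing $T_s$-periodic solution
$u_s\in C^{2,\alpha}(\overline{\Omega_s})$, radial in $x$, whose eigenvalue tends
to $\lambda_2$ as $s\to0$. The zero set of $u_s$ in $\Omega_s$ is
$\{|x|=r(t)\}$ for a unique positive $T_s$-periodic function
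$r\in C^{2,\alpha}(\R)$.}

The same argument produces the second family.

\stmt{Theorem 1.2.}{For every $N\ge1$ one has
$T^*>2\pi/\sqrt{\lambda_2-\lambda_1}$. If $T^*$ is not an integer multiple of
$T_*$, then a family as in Theorem 1.1 exists with $T_0=T^*$. This applies to
$N=1$, where $T^*=4\sqrt5/5$.}

There remains the resonant case $T^*=mT_*$. Here \cite[Theorem 1.2]{DZ} asserts
that a family exists with $\cos\theta$ in (\ref{Om}) replaced by
$\beta\cos\theta+\gamma\cos m\theta$, for \emph{any} nonzero $\beta,\gamma$ with
$\beta^2+\gamma^2=1$. The correct statement is as follows.

\stmt{Theorem 1.3.}{Suppose that $T^*=mT_*$ with $m\in\mathbb N$. Call a pair
$(\beta,\gamma)$ with $\beta\ne0$ and $\beta^2+\gamma^2=1$ admissible if a family
as in Theorem 1.1 exists with $T_0=T^*$ and with
$\beta\cos\theta+\gamma\cos m\theta$ in place of $\cos\theta$. Then an admissible
pair exists, and $\gamma/\beta$ takes at most three values on admissible pairs.}

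\noindent\textbf{Remark 1.4.} Thus both families exist in every dimension. The
only assertion of \cite[Theorems 1.1--1.2]{DZ} that we do not prove is the free
choice of $(\beta,\gamma)$, and Theorem 1.3 shows that it fails whenever its
hypothesis holds. The argument in \cite{DZ} restricts the nonlinear map to a
hyperplane and needs the image to lie in a hyperplane too. This is not verified,
so one of the two bifurcation equations is left unsolved. We do not know whether
resonance occurs for any $N$.
\medskip

The proof in \cite{DZ} perturbs a Dirichlet eigenfunction, forms a
Dirichlet-to-Neumann operator, and establishes the monotonicity of its
eigenvalues by Bessel function inequalities, with separate cases for $N=1,2,3$.
The closest later work is that of Minlend \cite{Minlend}, who constructs the
first family in a more general setting. Following Fall, Minlend and Weth
\cite{FMW}, he eliminates the boundary by a first-order correction of the
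unknown, and he arrives at the Robin operator (\ref{L}) below. His proof
differentiates the pulled-back Laplacian with respect to the domain, locates the
Robin eigenvalues through Bessel quotients, and studies the operator in an
auxiliary scale of Sobolev spaces.

None of these steps is needed here. We add the unknown to the radial
eigenfunction \emph{before} flattening the domain. Since that eigenfunction
solves the equation in all of space, it drops out, and the linearization can be
read off. A Green identity then gives the kernel and transversality together.
The devices themselves are not new. Basulto and Kamburov \cite{BK} use a
substitution of this kind for the one-phase Bernoulli problem, and Ruiz, Sicbaldi
and Wu \cite{RSW} compare Robin and Dirichlet eigenvalues in their construction
of positive solutions. For Theorem 1.3 we borrow the scaling used for Wilton
ripples in water wave theory \cite{RS}, and we test against entire solutions, as
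is classical for (\ref{P}) \cite{Berenstein}.

Section 2 sets up the equation and Section 3 studies its linearization. Theorems
1.1--1.2 are proved in Section 4. Section 5, which is not used in their proofs,
contains the correction stated in Theorem 1.3.

\section{Preliminaries}

Throughout, $n=N-1$, and radial functions are written as functions of the radius.

\subsection{The radial eigenvalue problems}

For $\mu\in\R$, the regular radial solutions of $\Delta\psi+\mu\psi=0$ are the
multiples of one function $\Psi_\mu$ with $\Psi_\mu(0)=1$. It is defined on all
of $\R^N$ and is a power series in $\mu r^2$. By uniqueness for ordinary
differential equations, $\Psi_\mu$ and $\Psi_\mu'$ have no common zero.

\stmt{Lemma 2.1.}{One has $0\le\mu_1<\lambda_1<\mu_2<\lambda_2<\mu_3$, and
$\mu_1>0$ if $N\ge2$.}

\pf{Proof.} The $\mu_j$ are the min-max values of the form
$\int_{B_1}|\nabla\psi|^2+n\int_{\partial B_1}\psi^2$ on radial $H^1$ functions.
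This form is nonnegative, and positive if $n>0$. The $\lambda_j$ are the min-max
values of its restriction to the hyperplane $\psi(1)=0$. Hence
$\mu_j\le\lambda_j\le\mu_{j+1}$. Equality would give
$\Psi_\mu(1)=\Psi_\mu'(1)=0$ for $\mu=\lambda_j$, which is impossible.\qed
\medskip

Let $\psi_j$ be the Robin eigenfunction for $\mu_j$ with $\psi_j(1)=-1$, and let
$\phi=\Psi_{\lambda_2}/\Psi_{\lambda_2}'(1)$. Then
\begin{equation}\label{phi}
\phi(1)=0,\qquad\phi'(1)=1,\qquad\phi''(1)=-n.
\end{equation}
The zeros of $\phi$ in $[0,1]$ are $\sqrt{\lambda_1/\lambda_2}$ and $1$, and both
are simple. We write $\phi^{-1}$ for the inverse of $\phi$ near $r=1$.

\subsection{Reduction to one unknown}

Let $D=B_1\times\T$, with variables $(y,\theta)$. Let $X$ and $Y$ be the
subspaces of $C^{2,\alpha}(\overline D)$ and of
$C^{0,\alpha}(\overline D)\times C^{1,\alpha}(\T)$ whose elements are radial in
$y$ and even in $\theta$. For small $v\in X$ and $\tau>0$, set
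\begin{equation}\label{ansatz}
R(\theta)=\phi^{-1}\big(-v(1,\theta)\big),\qquad
u(x,t)=\phi(|x|)+v\Big(\frac{x}{R(\theta)},\theta\Big),\qquad
\theta=\sqrt\tau\,t.
\end{equation}
Then $u$ is defined on $\{|x|\le R(\sqrt\tau\,t)\}$, and it vanishes on the
boundary by the choice of $R$. There we therefore have
$\partial_\nu u=\sqrt{1+\tau R'^2}\,\partial_ru$. Since
$\Delta\phi+\lambda_2\phi=0$ everywhere, the pair
$(\Delta u+\lambda_2u,\ \partial_\nu u-1)$, written in the variables $y=x/R$ and
$\theta$, equals $F(v,\tau)=(F_1,F_2)$ with
\begin{align*}
F_1&=R^{-2}\Delta_yv
+\tau\Big(\partial_\theta-\frac{R'}R\,y\cdot\nabla_y\Big)^2v+\lambda_2v,\\
F_2&=\sqrt{1+\tau R'^2}\,\big(\phi'(R)+R^{-1}\partial_rv(1,\cdot)\big)-1.
\end{align*}
So every zero of $F$ solves (\ref{P}). The map $F$ takes values in $Y$, and it is
smooth because it is built from derivatives, traces, products and compositions
with analytic functions. Also $F(0,\tau)=0$.

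For fixed $R$, the expression $F_1$ is linear in $v$, so its derivative at $v=0$
is obtained by putting $R=1$. By (\ref{phi}), $R=1-v(1,\cdot)$ and
$\phi'(R)=1+nv(1,\cdot)$ up to quadratic terms. Hence
\begin{equation}\label{L}
L_\tau v:=D_vF(0,\tau)v=
\big(\Delta_yv+\tau v_{\theta\theta}+\lambda_2v,\ \
(\partial_rv+nv)(1,\cdot)\big).
\end{equation}

\section{The properties of $L_\tau$}

The functions $\xi_{jk}=\psi_j(|y|)\cos k\theta$, with $j\ge1$ and $k\ge0$, form
an orthogonal basis of the radial, even functions in $L^2(D)$. Define functionals
on $Y$ by $\ell_{jk}(f,g)=\int_Df\xi_{jk}-\int_{\partial D}g\xi_{jk}$. Green's
formula gives
\begin{equation}\label{green}
\ell_{jk}(L_\tau v)=(\lambda_2-\mu_j-k^2\tau)\int_Dv\,\xi_{jk},\qquad v\in X.
\end{equation}

\stmt{Proposition 3.1.}{Let $j\in\{1,2\}$ and $\kappa=\lambda_2-\mu_j$. Then
$L_\kappa$ is Fredholm of index zero, and
$\partial_\tau L_\tau\,\xi_{j1}\notin\operatorname{Im}L_\kappa$. The kernel of
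$L_\kappa$ is spanned by $\xi_{j1}$, except when $j=2$ and $T^*=mT_*$ with
$m\in\mathbb N$, in which case it is spanned by $\xi_{21}$ and $\xi_{1m}$.}

\pf{Proof.} The operator $L_\kappa$ is a compact perturbation of
$v\mapsto(\Delta_yv+\kappa v_{\theta\theta}-v,\ \partial_rv+v)$. The latter is an
isomorphism from $X$ to $Y$ by Schauder theory for the oblique derivative problem
\cite[Theorem 6.31]{GT}: $D$ is diffeomorphic to a solid torus in $\R^{N+1}$, and
uniqueness preserves the symmetries. This gives the index.

By (\ref{green}), the kernel is spanned by those $\xi_{ik}$ with
$k^2(\lambda_2-\mu_j)=\lambda_2-\mu_i$. Lemma 2.1 leaves only $(i,k)=(j,1)$ and,
when $j=2$, the possibility $(i,k)=(1,T^*/T_*)$. Again by (\ref{green}),
$\ell_{j1}$ vanishes on $\operatorname{Im}L_\kappa$, whereas
$\ell_{j1}(\partial_\tau L_\tau\,\xi_{j1})=-\int_D\xi_{j1}^2\ne0$.\qed

\section{Proofs of Theorems 1.1--1.2}

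We use the Crandall--Rabinowitz theorem \cite[Theorems 1.7 and 1.18]{CR} in the
following form.

\stmt{Proposition 4.1.}{Let $X,Y$ be Banach spaces, and let $F$ be a smooth map
from a neighborhood of $(0,\kappa)$ in $X\times\R$ to $Y$ with $F(0,\tau)=0$.
Suppose that $L=D_vF(0,\kappa)$ is Fredholm of index zero, that its kernel is
spanned by $\xi\ne0$, and that
$\partial_\tau D_vF(0,\kappa)\xi\notin\operatorname{Im}L$. Then $F$ has a smooth
curve of zeros $(v_s,\tau_s)$ with $v_s=s\xi+O(s^2)$ and $\tau_0=\kappa$.}

\pf{Proof of Theorems 1.1--1.2.} The bounds on $T_*$ and $T^*$ follow from Lemma
2.1. For $N=1$ one has $\mu_1=0$, $\mu_2=\pi^2$ and $\lambda_2=9\pi^2/4$, which
gives the stated values and $T^*/T_*=3/\sqrt5\notin\mathbb N$.

Take $j=1$ for Theorem 1.1 and $j=2$ for Theorem 1.2. Propositions 3.1 and 4.1
give a smooth curve of zeros of $F$ with $v_s=s\xi_{j1}+O(s^2)$ and
$\tau_0=\lambda_2-\mu_j$. Through (\ref{ansatz}) they yield solutions $u$ of
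(\ref{P}) with radius $R_s=1+s\cos\theta+O(s^2)$.

Let $\rho_s=1+O(s^2)$ be the mean of $R_s$, and put
\[
u_s(x,t)=u(\rho_sx,\rho_st),\qquad
T_s=\frac{2\pi}{\rho_s\sqrt{\tau_s}},\qquad
w_s=\frac{R_s/\rho_s-1}{s}-\cos\theta.
\]
Then $w_s$ is even, has zero mean, and extends smoothly to $s=0$ with $w_0=0$.
The function $u_s$ is $T_s$-periodic and solves (\ref{P}) on $\Omega_s$ with
$\lambda=\rho_s^2\lambda_2$.

On the fixed cylinder the solution is
$U_s(r,\theta)=\phi(rR_s(\theta))+v_s(r,\theta)$, which tends to $\phi(r)$ in
$C^1([0,1]\times\T)$. Choose small disjoint intervals around the two simple zeros
of $\phi$ in $[0,1]$. For small $s$ we have $\partial_rU_s\ne0$ on both intervals
and $U_s\ne0$ outside them. In the interval at $r=1$, the only zero of
$U_s(\cdot,\theta)$ is $r=1$. In the other interval it has exactly one zero,
where it changes sign. By the implicit function theorem this zero is a
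$C^{2,\alpha}$ function of $\theta\in\T$. Multiplying it by $R_s/\rho_s$ gives
$r(t)$.\qed

\section{The case of $T^*=mT_*$}

In this section $T^*=mT_*$, so that $m\ge2$ and $n\ge1$. We write
\[
\lambda=\lambda_2,\qquad\kappa=\lambda-\mu_2,\qquad\text{so that}\qquad
\lambda-m^2\kappa=\mu_1>0.
\]
The kernel is now two-dimensional, and the nonlinear terms decide which
directions occur.

\subsection{Some estimates on a logarithmic derivative}

Put $G_\mu(r)=r^n\Psi_\mu(r)$ and $\Lambda(\mu)=G_\mu'(1)/G_\mu(1)$. The zeros of
$\Lambda$ are the $\mu_j$. The numbers $\sqrt{\lambda_j}$ are the positive zeros
of the Bessel function $J_\eta$, where $\eta=(n-1)/2$. We use two classical facts
\cite[(10.21.15) and (10.21.19)]{Olver}:
\begin{equation}\label{bessel}
\Psi_\mu(r)=\prod_{j\ge1}\Big(1-\frac{\mu r^2}{\lambda_j}\Big),\qquad
\lim_{j\to\infty}\big(\sqrt{\lambda_j}-j\pi\big)=\frac{(n-2)\pi}4.
\end{equation}
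The product gives
\begin{equation}\label{ML}
\Lambda(\mu)=n+\sum_{j\ge1}\Big(2-\frac{2\lambda_j}{\lambda_j-\mu}\Big),\qquad
-\Lambda'(\mu)=\sum_{j\ge1}\frac{2\lambda_j}{(\lambda_j-\mu)^2}>0.
\end{equation}
Since $r\partial_r=2\mu\partial_\mu$ on functions of $\mu r^2$, the equation for
$\Psi_\mu$ gives
\begin{equation}\label{ric}
-2\mu\Lambda'=(\Lambda-1)(\Lambda-n)+\mu.
\end{equation}
Thus the numbers $d_j:=-\Lambda'(\mu_j)=\frac12(1+n/\mu_j)$ satisfy $d_1>d_2>0$.
We abbreviate $\Lambda_k=\Lambda(\lambda-k^2\kappa)$.

\stmt{Lemma 5.1.}{Let $m\ge3$. Then $0<\Lambda_k<\infty$ for all $k\ge2$ with
$k\ne m$. Moreover, $\Lambda_2\ge3\lambda/(2\kappa)$ and $n\le3\kappa\le7n$.}

\pf{Proof.} On $[\mu_j,\lambda_j)$ take $z=-\Lambda\in[0,\infty)$ as the
variable. By (\ref{ric}),
\[
\lambda_j-\mu_j=\int_0^\infty\frac{2\mu\,dz}{(z+1)(z+n)+\mu},\qquad
\mu=\mu(z)\in[\mu_j,\lambda_j).
\]
The integrand increases with $\mu$, so
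\begin{equation}\label{gap}
\lambda_1-\mu_1<\kappa\le\int_0^\infty\frac{2\lambda\,dz}{z^2+nz+\lambda}.
\end{equation}
Hence $\lambda-k^2\kappa$ lies in $(\lambda_1,\mu_2)$ for $2\le k<m$, and it lies
in $(-\infty,\mu_1)$ for $k>m$. On both intervals $\Lambda$ is finite and
positive. In $\Lambda_2=\Lambda(\lambda-4\kappa)-\Lambda(\lambda-\kappa)$, each
term of the first series in (\ref{ML}) contributes positively, and the term $j=2$
contributes $3\lambda/(2\kappa)$.

Since $\Lambda(0)=n$, we have $\Lambda=(n+1)/2$ at some $\mu\in[0,\mu_1)$. There
(\ref{ric}) gives $\mu\ge\eta^2$, so $\mu_1>\eta^2$. The coefficient of $r^2$ in
(\ref{bessel}) shows that $\sum1/\lambda_j=1/(2N)$. So $\mu_2>\lambda_1>2N$ and
$d_2<1$. As $d_2\ge2\lambda/\kappa^2$ by (\ref{ML}), we get $\kappa^2>2\lambda$.
Together with $9\kappa<\lambda$ this forces $\lambda>162$. That excludes $n=1$,
because the second zero of $J_0$ is less than $6$. So $n\ge2$, and
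$3\kappa>3\sqrt2\,\eta\ge n$.

Now $\eta\ge1/2$, so consecutive zeros of $J_\eta$ are at least $\pi$ apart, by
Sturm comparison of $\sqrt rJ_\eta(r)$ with $\sin r$. Then (\ref{bessel}) gives
$\sqrt\lambda\le(n+6)\pi/4$. If $2\le n\le30$, it follows that
\[
9\kappa\le\lambda-\mu_1<\frac{\pi^2(n+6)^2}{16}-\frac{(n-1)^2}4<21n.
\]
By convexity, the last inequality need only be checked at $n=2$ and $n=30$, where
the quadratic is less than $40$ and $590$ respectively. If $n\ge30$, then
$\sqrt\lambda\le3\pi n/10<n$, and (\ref{gap}) gives
\[
\kappa\le\int_0^\infty\frac{2\lambda\,dz}{z^2+\sqrt\lambda\,z+\lambda}
=\frac{4\pi\sqrt\lambda}{3\sqrt3}\le\frac{2\pi^2}{5\sqrt3}\,n<\frac73\,n.
\]
In both cases $3\kappa\le7n$.\qed

\subsection{The bifurcation equations}

Write $[f]_k=\frac1\pi\int_0^{2\pi}f\cos k\theta\,d\theta$. For an even positive
function $R$ and $\tau>0$, define
\[
W_k=G_{\lambda-k^2\tau}(R)\sqrt{1+\tau R'^2},\qquad M_k=[W_k]_k\qquad(k\ge0).
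\]
Let $u$ be a $2\pi/\sqrt\tau$-periodic solution of $\Delta u+\lambda u=0$ in
$\{|x|<R(\sqrt\tau\,t)\}$, radial in $x$ and zero on the boundary. Green's
formula over one period, with the entire solution
$\Psi_{\lambda-k^2\tau}(|x|)\cos(k\sqrt\tau\,t)$, gives
\begin{equation}\label{mom}
[W_k\,\partial_\nu u]_k=0\qquad(k\ge0).
\end{equation}

We expand $M_k$ as $s\to0$ for $\tau=\kappa+O(s)$ and
\begin{equation}\label{form}
R=1+sf+s^2h,\qquad f=\cos\theta+b\cos m\theta,\qquad[h]_1=[h]_m=0.
\end{equation}
Here $b\in\R$ and the even function $h\in C^1(\T)$ may depend on $s$ but remain
bounded. The function $G=G_\mu$ solves $G''=nG'/r-(n/r^2+\mu)G$. Thus at $r=1$,
\begin{equation}\label{jets}
G''=nG'-(n+\mu)G,\qquad\text{and}\qquad
G'''=-n(n+\mu-2)G\ \text{ if }G'=0.
\end{equation}
Put $c=n+\lambda$ and $c_k=c-k^2\kappa$. For $k\in\{1,m\}$ we have $\Lambda_k=0$,
and Taylor's formula for $\widehat M_k:=M_k/G_{\lambda-k^2\tau}(1)$ reads
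\begin{equation}\label{taylor}
\begin{split}
\widehat M_k={}&-k^2\Lambda'(\lambda-k^2\kappa)\,(\tau-\kappa)\,s\,[f]_k
+\frac{s^2}2\big[\kappa f'^2-c_kf^2\big]_k\\
&+s^3\Big[\kappa f'h'-c_kfh-\frac n6(c_k-2)f^3\Big]_k
+O\big(s^4+s^2|\tau-\kappa|\big).
\end{split}
\end{equation}
Let $e=1$ if $m=2$, and let $e=2$ if $m\ge3$.

\stmt{Lemma 5.2.}{There is a polynomial map $H:\R^2\to\R^2$ with the following
property. If (\ref{form}) holds, $\tau=\kappa+s^e\sigma$ with $\sigma$ bounded,
and $M_k=O(s^3)$ for each $k\ne1,m$, then
\[
s^{-e-1}\big(\widehat M_1,\widehat M_m\big)=H(b,\sigma)+O(s).
\]
The map $H$ has at most three zeros, and at least one of them is nondegenerate.}

\pf{Proof.} Put $Q=c-3\kappa$, which is positive since $\lambda>4\kappa$. If
$m=2$, then (\ref{taylor}) gives
\[
H=\big(d_2\sigma-\tfrac12Qb,\ \ 4d_1\sigma b-\tfrac14Q\big).
\]
This map has two zeros, with $b^2=d_2/(8d_1)$. Its Jacobian there is
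$-4Qd_1b\ne0$.

Let $m\ge3$. The functions $f^2$ and $f'^2$ contain only the frequencies
$0,2,m\pm1,2m$, so the second term of (\ref{taylor}) vanishes. Put
$g=h+\frac n2f^2$. By (\ref{jets}) and $G_\lambda(1)=0$, the terms of order $s^2$
in the conditions $M_k=O(s^3)$ give
\[
[g]_0=O(s),\qquad
2\Lambda_k[g]_k=\big[c_kf^2-\kappa f'^2\big]_k+O(s)\quad(k\ge2,\ k\ne m).
\]
Let $Q_\pm=c-(m^2\pm m+1)\kappa$ and $Q_0=c-3m^2\kappa$. In the frequencies just
listed, $g$ then agrees up to $O(s)$ with
\[
\frac Q{4\Lambda_2}\cos2\theta
+b\sum_\pm\frac{Q_\pm}{2\Lambda_{m\pm1}}\cos(m\pm1)\theta
+b^2\frac{Q_0}{4\Lambda_{2m}}\cos2m\theta.
\]
The cubic bracket in (\ref{taylor}) equals
\[
\big[\kappa f'g'-c_kfg\big]_k+n\big[\tfrac13(c_k+1)f^3-\kappa ff'^2\big]_k,
\]
and only those frequencies of $g$ enter it. A term $\cos j\theta$ of $f$ and a
term $\cos l\theta$ of $g$, with $l\ge1$ and $k=|l\pm j|$, contribute
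$-\frac12\big(c-\frac\kappa2(j^2+k^2+l^2)\big)$ to the first summand. For the
second summand, put $\delta=1$ if $m=3$ and $\delta=0$ otherwise. Then
\begin{align*}
4[f^3]_1&=3+3\delta b+6b^2,&4[ff'^2]_1&=1+5\delta b+2m^2b^2,\\
4[f^3]_m&=\delta+6b+3b^3,&4[ff'^2]_m&=-\delta+2b+m^2b^3.
\end{align*}
Collecting terms, we obtain
\[
H=\big(d_2\sigma+A+3Cb+Bb^2,\ \ m^2d_1\sigma b+C+Bb+Eb^3\big),
\]
where, with $K=\frac n4(c+1-2\kappa)>0$,
\begin{align*}
A&=K-\frac{Q^2}{8\Lambda_2},&
B&=\frac n2\big(c+1-(m^2+1)\kappa\big)
-\sum_\pm\frac{Q_\pm^2}{4\Lambda_{m\pm1}},\\
C&=\delta\Big(\frac n{12}(c+1-6\kappa)-\frac{QQ_-}{8\Lambda_2}\Big),&
E&=\frac n4\big(c+1-2m^2\kappa\big)-\frac{Q_0^2}{8\Lambda_{2m}}.
\end{align*}
Let $\varrho=m^2d_1/d_2>9$. Eliminating $\sigma$ shows that the zeros of $H$
correspond to the real roots of
\[
P(b)=(\varrho B-E)b^3+3\varrho Cb^2+(\varrho A-B)b-C,
\]
and that simple roots give nondegenerate zeros.

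We have $Q<4K/n$, and Lemma 5.1 gives $Q\le\lambda$ and $B<2K$. By the same
lemma,
\[
\frac{Q^2}{8\Lambda_2}\le\lambda\cdot\frac{4K}n\cdot\frac{\kappa}{12\lambda}
\le\frac79K.
\]
Therefore $\varrho A>2K>B$, that is, $P'(0)>0$. In particular $P$ has at most
three roots. If $C=0$, then $0$ is a simple root. If $C\ne0$, the constant and
quadratic coefficients of $P$ have opposite signs. Then $P$ is either a quadratic
with positive discriminant, or a cubic that is not a multiple of any $(b-b_0)^3$.
In both cases it has a simple real root.\qed

\subsection{Proof of Theorem 1.3}

\emph{Existence.} With $R$ as in (\ref{ansatz}), consider the system
\[
F(v,\tau)=(0,\ p\cos\theta+q\cos m\theta),\qquad[R]_1=a_1,\qquad[R]_m=a_m
\]
for $(v,p,q)\in X\times\R^2$. Its linearization at $(v,p,q)=0$, $\tau=\kappa$ is
Fredholm of index zero. It is also injective: applying $\ell_{21}$ and
$\ell_{1m}$ gives $p=q=0$, and the last two equations then eliminate
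$\ker L_\kappa$. So the system has a unique small solution, which is smooth in
$(a_1,a_m,\tau)$ near $(0,0,\kappa)$. This solution vanishes for $a_1=a_m=0$. At
$\tau=\kappa$, its linear part is $v=a_1\xi_{21}+a_m\xi_{1m}$, $p=q=0$.

Put $a_1=s$, $a_m=sb$ and $\tau=\kappa+s^e\sigma$. Then (\ref{form}) holds and
$p,q=O(s^2)$, locally uniformly in $(b,\sigma)$. Since
$\partial_\nu u=1+p\cos\theta+q\cos m\theta$ and
$W_k=G_{\lambda-k^2\tau}(1)+O(s)$, identity (\ref{mom}) yields
\[
M_k=O(s^3)\quad(k\ne1,m),\qquad
\big(\widehat M_1,\widehat M_m\big)=-\big(I+O(s)\big)(p,q),
\]
where $I$ is the $2\times2$ identity matrix. By Lemma 5.2,
$s^{-e-1}(\widehat M_1,\widehat M_m)$ extends to a smooth function of
$(s,b,\sigma)$ that equals $H$ at $s=0$. The implicit function theorem, applied
at a nondegenerate zero $(b_0,\sigma_0)$ of $H$, gives smooth functions $b(s)$
and $\sigma(s)$ along which $p=q=0$. We obtain a smooth curve of zeros of $F$
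with
\[
R=1+s(\cos\theta+b_0\cos m\theta)+O(s^2).
\]
After a constant rescaling of $s$, the last two paragraphs of Section 4 show that
$(1,b_0)/\sqrt{1+b_0^2}$ is admissible.

\medskip
\emph{Finiteness.} Let $(\beta,\gamma)$ be admissible, with eigenvalues
$\lambda(s)\to\lambda$. The Neumann constant is nonzero by unique continuation.
So (\ref{mom}) gives $M_k=0$ for all $k$, with $\lambda(s)$ in place of
$\lambda$. By (\ref{bessel}), $\mu\mapsto G_\mu(1)$ has a simple zero at
$\lambda$. The equation $M_0=0$ and the implicit function theorem therefore show
that $\lambda(s)$ is smooth near $s=0$. They also give
$\lambda(s)=\lambda+O(s^2)$, because $R-1$ has zero mean.

Dilate the domains by the factor $\sqrt{\lambda(s)/\lambda}=1+O(s^2)$, so that
the eigenvalue becomes $\lambda$. As $\beta\ne0$, we may take $[R]_1$ as the new
parameter $s$. Then (\ref{form}) holds with $b\to\gamma/\beta$, and $\tau$ is
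smooth in $s$ with $\tau=\kappa+O(s)$. If $m\ge3$, then (\ref{taylor}) with $k=1$
improves this to $\tau=\kappa+O(s^2)$. Hence $\sigma=s^{-e}(\tau-\kappa)$ has a
limit $\sigma_0$, and Lemma 5.2 gives $H(\gamma/\beta,\sigma_0)=0$. This leaves
at most three values of $\gamma/\beta$.\qed

\end{document}
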